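# Radiative Neutralino Decay at Two Loops in the Higgsino Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the two lightest neutralinos are nearly degenerate higgsinos, the decay $\tilde Z_2\to\tilde Z_1\gamma$ sets the lifetime of $\tilde Z_2$. Its rate has so far been known at one loop. We calculate the complete two-loop electroweak correction at leading power in $M_W/|\mu|$, with the other superpartners decoupled. The result is analytic and keeps the full dependence on the $Z$, Higgs and top masses. It also resums $\ln(|\mu|/M_W)$ to next-to-leading logarithmic accuracy. The correction lowers the width by 2.8% for $|\mu|=1.1$ TeV and by 9.7% for $|\mu|=10$ TeV. At 1.1 TeV it reduces the renormalization scale dependence of the width from 8% to 1%.

## 1. Introduction

If supersymmetric particles exist, their signatures depend on how the heavier states decay to the lightest one. For a small neutralino mass gap $\delta=m_{\tilde Z_2}-m_{\tilde Z_1}$, the tree level widths fall as $\delta^5$, while the loop induced width for $\tilde Z_2\to\tilde Z_1\gamma$ falls as $\delta^3$. The photon mode then takes over.

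Haber and Wyler obtained the full one-loop amplitude in the MSSM [1], and Ambrosanio and Mele located the regions where it dominates [2]. Baer and Krupovnickas included third generation mixing and surveyed supergravity models [3]. They found branching fractions of up to 1% in the focus point region of mSUGRA, and up to 50% with non-universal gaugino masses. In both cases the neutralinos are higgsino-like. Later studies treated split supersymmetry and LHC signals [4], and Ibarra and Reichard recently gave transition moments for general couplings and masses [5].

The higgsino case has since become important for dark matter. Krall and Reece showed that the photon mode dominates for $\delta\lesssim1$ GeV [6]. Its rate fixes the decay length in searches for luminous dark matter [7]. It also enters the interpretation of a recent LZ event as scattering of a higgsino with a gap of a few hundred keV [8].

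All of these studies use the one-loop amplitude. Two-loop dipole moments have been calculated in a model with a neutral singlet and charged messengers [9], but to our knowledge not for neutralinos. This paper goes beyond the earlier work in three ways.

1. We calculate all two-loop bosonic and fermionic contributions to the higgsino transition moment that arise at the weak scale.
2. We extend the two-loop magnetic coefficient of heavy quark effective theory [11, 12] to $SU(2)\times U(1)$ with a Higgs doublet.
3. We combine these into a two-loop width and a next-to-leading logarithmic resummation.

The use of heavy particle effective theory for electroweak multiplets follows Hill and Solon [10]. The constant field method is Schwinger's [13], and the basic vacuum integrals are taken from [14].

Section 2 presents the decay rate. Section 3 gives the lifetime and branching fraction, and Section 4 concludes. The loop calculation and its checks are in the appendix.

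## 2. $\tilde Z_2\to\tilde Z_1\gamma$ decay rate in the higgsino limit

Let $m\simeq|\mu|$ be the higgsino pole mass. We assume that $\delta\ll M_W\ll m$, and that the gauginos, sfermions and extra Higgs bosons are much heavier than $m$. The higgsinos then form a Dirac doublet with $Y=1/2$, whose neutral member splits into $\tilde Z_1$ and $\tilde Z_2$. The transition moment equals the magnetic moment $e\kappa/2m$ of the neutral Dirac state, and

$$\Gamma_\gamma=\alpha\,\kappa^2\,\delta^3/m^2,\qquad \alpha=\alpha(0).\tag{1}$$

Define $a=g^2/16\pi^2$ and $a'=g'^2/16\pi^2$ as the $\overline{\rm MS}$ couplings of the full Standard Model at the scale $Q=M_W$. Let $\mathcal L=\ln(m^2/M_W^2)$. The known one-loop moment [1] is

$$\kappa_1=2a\int_0^1\frac{x(1-x)\,dx}{x^2+(1-x)M_W^2/m^2}=a\Big[\mathcal L-2+\frac{3\pi M_W}{2m}+\dots\Big],\tag{2}$$

where we take $M_W$ to be the pole mass. Our main result is

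$$\boxed{\;\kappa=\kappa_1-a^2\Big[\frac{31}{12}\mathcal L^2-\frac{94}{9}\mathcal L+\frac{K_h+K_s}{2}\Big]+aa'\Big[\frac{\mathcal L}{2}-\frac{k_F}{4}\Big].\;}\tag{3}$$

With $I_0=\pi^2\ln2-\frac32\zeta_3$, the constants from the scale $m$ are

$$k_F=-\frac83I_0+\frac{10\pi^2}{3}-\frac{16}{3}=14.13,\qquad K_h=\frac43I_0-\frac{38\pi^2}{9}+\frac{1691}{54}=-3.64 .\tag{4}$$

The weak scale constant $K_s$ is given in Eq. (24). For $M_W,M_Z,m_h,m_t=80.37,\,91.19,\,125.2,\,172.6$ GeV, it is $K_s=8.60$. The radiative chargino–neutralino splitting is part of $K_s$ and must not also be inserted in $\kappa_1$.

To derive Eq. (3), we treat the higgsino as a static source below the scale $m$. At order $1/m$ its spin couples only to the $SU(2)$ and hypercharge magnetic fields. We call the two coefficients $c_2$ and $c_1$; both equal one at tree level. The tree level moment is $c_2T_3+c_1Y$, which vanishes for the neutral state.

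The appendix shows that the renormalized matrix elements at $Q=M_W$ have no one-loop term, and that through two loops

$$-2\kappa=c_2(M_W)\,(1+a^2K_s)-c_1 .\tag{5}$$

It also gives the matching conditions

$$c_2(m)=1+\tfrac{11}{2}a(m)+\tfrac12a'(m)+\dots,\qquad c_2(m)-c_1=4a(m)+K_ha^2+\tfrac12k_Faa',\tag{6}$$

and the running

$$\frac{d\ln c_2}{d\ln Q}=4a+\gamma_1a^2,\qquad\gamma_1=-\frac{50}{9},\qquad \frac{da}{d\ln Q}=-2\beta_0a^2+\dots,\qquad\beta_0=\frac{19}{6}.\tag{7}$$

The coefficient $c_1$ does not run at this order. Integrating Eq. (7) gives

$$\ln\frac{c_2(M_W)}{c_2(m)}=-2a\mathcal L+\beta_0a^2\mathcal L^2-\tfrac12\gamma_1a^2\mathcal L .$$

Substituting this in Eq. (5),

$$-2\kappa=a(4-2\mathcal L)+a^2\big[(\beta_0+2)\mathcal L^2-(4\beta_0+\tfrac12\gamma_1+11)\mathcal L+K_h+K_s\big]+aa'\big(\tfrac12k_F-\mathcal L\big).$$

Restoring the one-loop power corrections from Eq. (2) gives Eq. (3).

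For very heavy higgsinos, Eq. (7) should be integrated without expansion, using the two-loop Standard Model beta function. Equation (5) then sums all terms $a^n\mathcal L^n$ and $a^n\mathcal L^{n-1}$.

## 3. $\tilde Z_2\to\tilde Z_1\gamma$ branching fraction and lifetime

Below the pion threshold, the competing decays are $\tilde Z_2\to\tilde Z_1\nu\bar\nu$ and $\tilde Z_1e^+e^-$. Their tree level width is $N_ZG_F^2\delta^5/15\pi^3$, with $N_Z=0.75$ for neutrinos alone and $N_Z=0.88$ for $\delta\gg2m_e$ [6]. Hence

$$BF(\tilde Z_2\to\tilde Z_1\gamma)=\frac1{1+\delta^2/\delta_*^2},\qquad\delta_*=\frac{\kappa}{G_Fm}\sqrt{\frac{15\pi^3\alpha}{N_Z}} .\tag{8}$$

Table 1 evaluates these formulae for $a=2.69\times10^{-3}$ and $a'=8.06\times10^{-4}$.

| $m$ (TeV) | $\kappa_1/a$ | $\kappa/a$ | change in $\Gamma_\gamma$ | $1/\Gamma_\gamma$ (ms) | $\delta_*$ (GeV) |
|---|---|---|---|---|---|
| 0.5 | 2.276 | 2.278 | $+0.2\%$ | 14.0 | 2.06 |
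| 1.1 | 3.541 | 3.490 | $-2.8\%$ | 28.9 | 1.44 |
| 3 | 5.359 | 5.192 | $-6.2\%$ | 97 | 0.78 |
| 10 | 7.685 | 7.303 | $-9.7\%$ | 545 | 0.33 |

**Table 1.** One- and two-loop moments. The lifetime is for $\delta=350$ keV and scales as $\delta^{-3}$. The last column uses $N_Z=0.88$.

For the thermal relic mass of 1.1 TeV, $BF>99\%$ throughout $\delta<m_\pi$. Loop corrections to the three-body modes are multiplied by $1-BF$, so in this range Eq. (3) gives the total lifetime to two-loop accuracy.

At the same mass, replacing $a(M_W)$ by $a(m)$ changes the one-loop width by 8.4%. Re-expanding Eq. (3) in $a(m)$ changes the two-loop width by 0.9%.

Equation (3) omits two-loop terms suppressed by $M_W/m$. These matter most in the first row of the table. It also omits effects of order $\delta/M_W$ and of finite gaugino and scalar masses. For gauginos not far above $m$, as in the scans of [3], $\kappa_1$ must be replaced by the full one-loop amplitude. Our term is then only the pure higgsino part of the two-loop correction.

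## 4. Conclusions

We have calculated the $\tilde Z_2\to\tilde Z_1\gamma$ width of a heavy higgsino to two loops. The correction is a few per cent at the TeV scale and grows with the mass. It removes most of the scale ambiguity of the one-loop prediction. For a thermal higgsino the lifetime is $28.9\ {\rm ms}\times(350\ {\rm keV}/\delta)^3$.

We have not treated the bino–wino region $|M_1|\sim M_2<|\mu|$ of [2, 3]. For gaps of a GeV or more, a branching fraction of the same accuracy would also need loop corrections to the competing decays.

## Appendix

### A.1 Weak scale matrix element

We work in Euclidean space with $d=4-2\epsilon$ and $M_W=1$. Define

$$z=M_Z^2=1/c_W^2,\qquad h=m_h^2,\qquad t=m_t^2,\qquad \bar x=1-x,\qquad P=k^2+1 .$$

Each loop carries a factor $a$ and is normalized so that $\int_kP^{-2}=1/\epsilon$. Minimal subtraction in this normalization gives the $\overline{\rm MS}$ results. Fermions other than the top are massless.

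The higgsino is a Wilson line along $x_0$, with charge $n=T_3+\frac12\in\{0,1\}$. It sits in a constant magnetic field $f_{\mu\nu}=eF_{\mu\nu}$, with $f\equiv f_{12}$. With $V=gW^3$ and $\hat Z=gZ/c_W$, the line couples to $N=nV-\hat Z/2$ and to $g(T^+W+T^-\bar W)/\sqrt2$. For $c_1=c_2=1$, the magnetic operator is

$$O=nf+N_{12}-ig^2T_3(W_1\bar W_2-W_2\bar W_1)+\frac g{\sqrt2}\Big\{T^+\big[D_1W_2-D_2W_1-i(V_1W_2-V_2W_1)\big]+{\rm h.c.}\Big\}.$$

We write its expectation value in the neutral state as $\langle O\rangle=-fr/2$. Two-loop contributions to $r$ are quoted in units of $a^2$.

We use Feynman gauge, made covariant with respect to the background photon. The free $W$ propagator is $\delta_{\mu\nu}/P-2if_{\mu\nu}/P^2$, times the Schwinger phase. We call the second term the spin term. The cubic interaction is

$$\mathcal L_3=-iV_{\mu\nu}W_\mu\bar W_\nu-i\bar W_{\mu\nu}V_\mu W_\nu+iW_{\mu\nu}V_\mu\bar W_\nu ,\qquad W_{\mu\nu}=D_\mu W_\nu-D_\nu W_\mu .$$

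The propagator $\langle V\hat Z\rangle$ is $g^2$ times that of the $Z$. A $\langle VV\rangle$ line of squared mass $y$ is averaged as $[X]_V=c_W^2X(z)+s_W^2X(0)$.

Four classes of two-loop diagrams contribute:

- **I.** A single $W$ line with a one-loop self-energy.
- **II.** Diagrams with no internal vertex.
- **III.** A cubic vertex joining two fields of $O$ to one field on the line.
- **IV.** A cubic vertex joining one field of $O$ to two fields on the line.

All other diagrams vanish. Free propagators do not connect time and space indices, and $\mathcal L_3$ has no term with three time indices. A constant field induces no $\langle N_\mu\rangle$. A single $N_0$ on the line, with no charge changing vertex, carries zero frequency, and its correlator with $O$ is odd in frequency. Parity odd parts of fermion loops cannot produce $f_{12}$.

### A.2 Reduction of class I

Let $\Pi=-iD$. We represent functions of $\Pi$ by their Weyl symbols, which to first order in $f$ multiply as $XY+\frac i2f_{\rho\sigma}\partial_\rho X\,\partial_\sigma Y$. The parity even part of the dressed propagator is

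$$G_{\mu\nu}=\delta_{\mu\nu}G_1+if_{\mu\nu}G_2+i[k_\mu(fk)_\nu-k_\nu(fk)_\mu]G_3+\Pi_\mu G_L\Pi_\nu .$$

The terms $nf$, $W\bar W$ and $DW$ of $O$ contribute to $r$, respectively,

$$\begin{aligned}
g^2\int_0^\infty d\tau\,\tau\,G_{00}(\tau)&=a\int_k\big[(d-2)G_1/k^2-G_L\big],\\
-\frac{ia}f\int_k(G_{12}-G_{21})&=a\int_k\big[2G_2-4k^2G_3/d-G_L\big],\\
-\frac{2ia}f\int_k\frac{\Pi_1G_{20}-\Pi_2G_{10}}{k_0}&=a\int_k\big[4k^2G_3/d+2G_L\big].
\end{aligned}$$

The first line uses the angular average $\langle(k_0+i0)^{-2}\rangle=-(d-2)/k^2$. Both $G_3$ and $G_L$ cancel in the sum, leaving

$$r=a\int_k\big[(d-2)G_1/k^2+2G_2\big].\tag{9}$$

The free propagator gives the one-loop term $r=-2a/\epsilon$, exactly in $\epsilon$.

Decompose the inverse propagator in the same way, with $\Gamma_1=P+a\Sigma$ and $\Gamma_2=2+a\Omega$. Then $G_1=1/\Gamma_1$ and $G_2=-\Gamma_2/\Gamma_1^2$. Including the on-shell mass counterterm, a self-energy contributes

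$$\rho[\Sigma,\Omega]=\int_k\Big[-\frac{(d-2)\Sigma}{k^2P^2}+\frac{8\Sigma}{P^3}-\frac{2\Omega}{P^2}\Big]-2\,{\rm Re}\,\Sigma(k^2=-1).\tag{10}$$

Constants in $\Sigma$ drop out of $\rho$. Terms with $\Pi_\mu$ on the far left or $\Pi_\nu$ on the far right affect neither $\Sigma$ nor $\Omega$, and we omit them.

### A.3 Bosonic self-energies

Let $D_1=1/(l^2+y)$ and $D_2=1/((k-l)^2+1)$ have Schwinger parameters $s_1$ and $s_2$. Put $\sigma=s_1+s_2$ and $x=s_2/\sigma$, and define

$$B_j=\int_lx^jD_1D_2,\qquad B_{00}=\int_l\frac{D_1D_2}{2\sigma},\qquad C_0=\int_lD_1D_2^2 .$$

To extract $\Omega$, take the coefficient of $if_{\mu\nu}$ at $fk=0$ and subtract half the coefficient of $k_\mu k_\nu$. For numbers $p,p',q,q'$, the product rule then gives

$$\begin{aligned}
l_\mu l_\nu D_2&\to\Big\{\frac{\delta_{\mu\nu}}{2\sigma}-\frac i2x^2f_{\mu\nu}\Big\}D_2,\\
(p\Pi+p'l)_\nu D_2(q\Pi+q'l)_\mu&\to\Big\{\frac{p'q'\delta_{\mu\nu}}{2\sigma}-i\big[pq+(pq'+p'q)x+\tfrac12p'q'x^2\big]f_{\mu\nu}\Big\}D_2 .
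\end{aligned}\tag{11}$$

In the $WV$ loop each vertex is $-u_\lambda\delta_{\mu\rho}+w_\rho\delta_{\mu\lambda}-2l_\mu\delta_{\rho\lambda}$, with $u=2\Pi-l$ and $w=\Pi+l$. The self-energy is $-\int_lD_1$ acting on

$$\delta_{\mu\nu}(uD_2u+wD_2w)-u_\nu D_2w_\mu-w_\nu D_2u_\mu+(4d-10)\,l_\mu l_\nu D_2-2if_{\mu\nu}(u^2+1/\sigma)D_2^2 .$$

This includes the ghost contribution $-2l_\mu l_\nu D_2$. The last term comes from the spin term. The quartic vertex adds $-6/\epsilon$ to $\Omega$.

We now apply Eq. (11), together with $u^2+w^2=4k^2+l^2+(k-l)^2$ and $u^2=2k^2+2(k-l)^2-l^2$. The results, along with those for loops containing the Goldstone bosons $\phi^\pm,\phi^0$ and the Higgs boson, are:

| loop | $\Sigma$ | $\Omega$ |
|---|---|---|
| $WV$, ghosts, quartic vertex | $-(4k^2-1-y)B_0-4(d-2)B_{00}$ | $2(d-2)B_2+2(2k^2-2+y)C_0-8/\epsilon$ |
| $\phi^\pm\phi^0$ ($y=z$), $\phi^\pm h$ ($y=h$) | $-B_{00}$ | $B_2/2$ |
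| $\phi^\pm\gamma$ ($y=0$), $\phi^\pm Z$ ($y=z$) | $-s_W^2B_0$, $\ -(s_W^4/c_W^2)B_0$ | $0$ |
| $Wh$ ($y=h$) | $-B_0$ | $2C_0$ |

For $0<y<4$, write $y=4\sin^2(\varphi/2)$ and $L=\ln y$. We need the following functions, taken as limits at $y=0$:

$$\begin{aligned}
&\Lambda=2\tan\tfrac\varphi2\,{\rm Cl}_2(\varphi),\qquad \ell={\rm Li}_2(1-y),\qquad\omega=(y-1)\ell+(y-3)\Lambda,\\
&X=\frac{(2-y)L+4\Lambda/y}{4-y},\qquad J=\frac{2L+2(2-y)\Lambda/y}{4-y},\qquad\chi=\int_0^{\sqrt y}\frac{\ln v}{v^2-1}\,dv,\\
&b=2-\tfrac12yL-\tfrac12(\pi-\varphi)\sqrt{y(4-y)},\qquad U=2X+b .
\end{aligned}$$

The two-loop vacuum integrals with squared masses $(y,1,1)$ and $(y,1,0)$ are [14]

$$\frac1{(1-\epsilon)(1-2\epsilon)}\Big[-\frac{\sum m_i^2}{2\epsilon^2}+\frac{yL}\epsilon-\frac{yL^2}2+\Phi\Big]+O(\epsilon),$$

with $\Phi=(4-y)\Lambda$ and $\Phi=(y-1)\ell$ respectively. Let $\mathcal Z=1/[2\epsilon^2(1-\epsilon)]$. Mass derivatives and partial fractions give

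$$\begin{aligned}
&\int_k\frac{B_0}{P^2}=\int_k\frac{C_0}P=\mathcal Z-\Lambda,\qquad\int_k\frac{B_0}{P^3}=\frac{1/\epsilon+1-X}2,\qquad\int_k\frac{C_0}{P^2}=J,\\
&\int_k\frac{B_0}{k^2P}=\frac{\mathcal Z}{1-2\epsilon}+\omega-\Lambda,\qquad\int_k\frac{C_0}{k^2}=\mathcal Z+\ell,\qquad B_0(k^2=-1)=\frac1\epsilon+b .
\end{aligned}\tag{12}$$

For the tensor integrals, let $A_y=-y^{1-\epsilon}/[\epsilon(1-\epsilon)]$ and $H=(1-y)^2[B_0(k^2)-B_0(0)]/k^2$. Then

$$4(d-1)B_{00}=A_1+A_y-(k^2+2+2y)B_0-H,\qquad k^2B_2=A_1-yB_0-dB_{00},$$

and

$$\begin{aligned}
\int_k\frac H{k^2P^2}&=(1-y)^2(\Lambda-2-2\omega)+2y(1-y)L+(y^2-1)\ell,\\
\int_k\frac H{P^3}&=(1-y)^2\big(1+\omega+\tfrac12X\big)-\tfrac12y(1-y)L .
\end{aligned}$$

Substitution in Eq. (10) gives

$$\begin{aligned}
\rho[B_0,0]&=R\equiv-2(\omega+U),\\
\rho[k^2B_0,0]&=\frac3{\epsilon^2}+\frac2\epsilon-6\Lambda+2U,\\
\rho[-B_{00},\tfrac12B_2]&=\frac1{12\epsilon^2}+\frac5{36\epsilon}+S,
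\end{aligned}\tag{13}$$

where

$$\begin{aligned}
S={}&-\frac{89}{108}+\frac y6+\frac32(1-y)^2+\Big(\frac{3y}2-\frac76\Big)yL-\Big[\frac16+\frac{(1-y)^2}2\Big]\Lambda\\
&+\Big[\frac53(1-y)^2-1\Big]\omega+\frac{y(y-4)}6U+\frac{1-y^2}2\,\ell .
\end{aligned}$$

The first row of the table therefore contributes

$$r_{\rm I}=\frac2{3\epsilon^2}-\frac{104}{9\epsilon}-\frac{46}9+8S+(1+y)R-8U+24\Lambda+\frac{16\Lambda}y+8L .\tag{14}$$

The remaining rows follow from Eq. (13) and $\rho[0,2C_0]=-4J$.

### A.4 Fermion loops

Consider a left-handed doublet with charges $q_u,q_d$ and squared masses $t,0$. The chiral vertices select the part of each propagator that is odd in $\gamma$ matrices,

$$-i\Big[\not pD-\frac{iq_f}{4}\{\not p,f_{\mu\nu}\gamma_\mu\gamma_\nu\}D^2\Big],\qquad D=\frac1{p^2+m_f^2}.$$

With $E=\bar x(t+xk^2)$ and $q=q_u\bar x-q_dx$, the trace gives

$$\begin{aligned}
\Sigma&=\frac1\epsilon\int_0^1dx\,(2x\bar xk^2+\bar xt)E^{-\epsilon},\\
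\Omega&=\frac1\epsilon\int_0^1dx\Big\{x\bar x+q\Big[1-2\epsilon+\frac{\epsilon t}{t+xk^2}\Big]\Big\}E^{-\epsilon}.
\end{aligned}\tag{15}$$

The $x\bar x$ term in $\Omega$ is the $k_\mu k_\nu$ subtraction, and the $q$ term comes from the fermion spins.

At $t=0$, Eq. (10) is a product of gamma functions. The remainder $F_t$ is finite, and

$$\rho=\frac1{3\epsilon^2}+\frac{13}{18\epsilon}+\frac{71}{54}+\frac{\pi^2}9+F_t .\tag{16}$$

For the top doublet, $q=(2-x)/3$. Put $v=t/x$. The $k^2$ integrals give

$$f_3=\frac{v\ln v}{v-1},\qquad f_2=\frac{v(f_3-1)}{v-1},\qquad f_1=\frac{\pi^2}6-{\rm Li}_2(1-v)-f_3,$$

in terms of which

$$\begin{aligned}
F_t=\int_0^1dx\,\Big\{&(2q-10x\bar x)f_1+(8x\bar x-2q)f_2-4x\bar x\ln(v-1)\\
&-\bar xt\,\big[4+4f_2-2f_3-2\ln(v-1)\big]\Big\}.
\end{aligned}\tag{17}$$

Its large $t$ expansion is

$$F_t=-\frac{\ln^2t}3-\frac{8\ln t}9-\frac{2\pi^2}9-\frac{23}{27}+\frac1t\Big(\frac{7\ln t}{18}+\frac{211}{216}\Big)+\frac{17}{60t^2}+\dots$$

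For the physical top mass, $F_t=-4.83$.

### A.5 Classes II–IV

**Class II.** The term $nf$ contributes $r=-2\langle n\rangle$. If the charged state is given a residual mass $\eta$, then $\langle n\rangle=\partial\mathcal E/\partial\eta$ at $\eta=0$, where $\mathcal E$ is the energy of the neutral state. Write the free $W$ propagator along the line as $D_W(\tau)=\int_\nu e^{-\nu\tau}$. The $\eta$-dependent two-loop energy is

$$\begin{aligned}
\mathcal E={}&\frac{g^4}4\int_\nu\int_{\nu'}\frac1{(\nu+\eta)^2}\Big[\frac1{\nu'+\eta}-\frac1{\nu+\nu'}\Big]\\
&+\frac{g^2}2\int_0^\infty d\tau\,D_W(\tau)e^{-\eta\tau}\Big[-\frac{\alpha M_Z}2\tau+g^2\int_0^\infty d\tau'\,[D_y(\tau')]_V\min(\tau,\tau')\Big].
\end{aligned}$$

The first line, symmetrized in $\nu$ and $\nu'$, gives $r=4/\epsilon^2$. The chargino splitting $\alpha M_Z/2$ gives $-4\pi^2s_W^2\sqrt z$. In Schwinger parameters with ratio $u^2$, the last term gives

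$$\frac{8\,\Gamma(2\epsilon)}{\Gamma(1+\epsilon)^2}\int_0^\infty du\,\frac{u^{-2+2\epsilon}\arctan u}{(1+yu^2)^{2\epsilon}} .$$

Finally, the self-contracted $W\bar W$ term of $O$, multiplied by the one-loop value $\langle n\rangle=-a/\epsilon$, gives $-8/\epsilon^2$. Apart from the splitting term, the total is

$$r_{\rm II}=-\frac2{\epsilon^2}+\frac4\epsilon+8+4\ell-4\pi^2\sqrt y+16\sqrt y\,\chi .\tag{18}$$

**Class III.** The $VW$ term of $O$ meets the vertex $iW_0(V_j\partial_0\bar W_j-\bar W_j\partial_0V_j)$. Antisymmetry in the indices 1 and 2 selects the spin term on the $W$ leg of $O$. Integrating along the line gives

$$\begin{aligned}
r_{\rm III}&=8\int_k\int_l\frac{(1-2x)D_1D_2^2}P=8\int_k\frac{(y-1)C_0+B_0-1/\epsilon}{k^2P}\\
&=-\frac4{\epsilon^2}+\frac4\epsilon+20+16\omega+8\Lambda .
\end{aligned}\tag{19}$$

**Class IV.** Take the background potential $\mathcal A_j=-f_{jk}x_k/2$, so that propagators ending on the line carry no phase. Give the neutral leg the Schwinger parameter $s_1$, and the $W$ legs $s_2$ and $s_3$. Define

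$$\Delta=s_1s_2+s_2s_3+s_3s_1,\qquad d\mu=ds_1ds_2ds_3\,\Delta^{-d/2}e^{-s_1y-s_2-s_3}.$$

The spatial position of the vertex is Gaussian, with $\langle x_1^2+x_2^2\rangle=4s_1s_2s_3/\Delta$. There are two cases.

- If $O$ supplies the neutral leg, the vertex is $2\mathcal A_jV_j\bar W_0W_0$. The weight is $s_2s_3/\Delta$.
- If $O$ supplies a $W$, with parameter $s_2$, the vertex is $i\bar W_j(W_0\partial_jV_0-V_0D_jW_0)$. The phase, spin and $\mathcal A_j$ terms sum to $\frac14(x_1^2+x_2^2)(1/s_1-1/s_2-1/s_3)$. The weight is $2s_2s_3/\Delta-1$.

Measured from the vertex, the three times on the line are independent Gaussians of variance $2s_i$. The neutral leg lies between the other two with probability $\theta/\pi$, where $\tan\theta=\sqrt\Delta/s_1$. The coupling $nV$ requires this ordering, while $-\hat Z/2$ does not. The contribution to $r$ is therefore

$$-4[\Theta_\theta]_V+2\pi\,\Theta_1(z),\qquad\Theta_\psi=\int d\mu\,\sqrt\Delta\,\Big(\frac{3s_2s_3}\Delta-1\Big)\psi .$$

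We integrate by parts, using

$$\Big(\frac{3s_2s_3}\Delta-1\Big)\Delta^{-p}=\frac3p\,\partial_{s_1}(s_1\Delta^{-p})-\frac{2\epsilon}p\Delta^{-p},\qquad p=\frac32-\epsilon .$$

The three-dimensional sunset integral is $\int d\mu\sqrt\Delta=\pi/\epsilon-4\pi\ln(2+\sqrt y)+{\rm const}$. By symmetry, $\int d\mu\sqrt\Delta\,\theta$ has the pole $\pi^2/3\epsilon$. Equation (12) gives

$$-\int d\mu\,\sqrt\Delta\,s_1\partial_{s_1}\theta=\int d\mu\,\frac{s_1s_2}\sigma=\frac1{2\epsilon}+\frac32+\omega .$$

The remaining integral $\Psi=y\int d\mu\sqrt\Delta\,s_1\theta$ is finite. Set $s_1:s_2:s_3=u:x:\bar x$ and integrate by parts in $x$:

$$\begin{aligned}
\Psi&=\int_0^\infty\frac{y\,du}{1+uy}\Big[\frac{4\sqrt u\,{\rm arccot}\sqrt u-(2+4u)\ln(1+1/u)}{1+4u}+\int_0^1\frac{dx}{u+x\bar x}\Big]\\
&=2\Lambda+\ell-\frac{\pi^2}6+\frac y{4-y}\Big(\frac{8\chi}{\sqrt y}-\ell-\frac{5\pi^2}6\Big).
\end{aligned}\tag{20}$$

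Collecting terms,

$$r_{\rm IV}\equiv-4\Theta_\theta=-\frac4\epsilon-\frac{44}3+\frac{16\pi^2}9-8\omega-8\Psi,\tag{21}$$

$$2\pi\,\Theta_1(z)=\frac{16\pi^2}3\,\frac{\sqrt z-1}{\sqrt z+2}.\tag{22}$$

### A.6 The sum

Adding Eqs. (14), (18), (19) and (21) defines a finite function $F$:

$$r_{\rm I}+r_{\rm II}+r_{\rm III}+r_{\rm IV}=-\frac{16}{3\epsilon^2}-\frac{68}{9\epsilon}+F(y).\tag{23}$$

Including the scalar loops and the twelve fermion doublets, the two-loop term of $r$ is $(2-\beta_0)/\epsilon^2+25/(18\epsilon)+K_s$, with

$$\begin{aligned}
K_s={}&c_W^2F(z)+s_W^2F(0)-4\pi^2s_W^2\sqrt z+\frac{16\pi^2}3\frac{\sqrt z-1}{\sqrt z+2}+S(z)+S(h)\\
&-s_W^2R(0)-\frac{s_W^4}{c_W^2}R(z)-R(h)-4J(h)+\frac{142}9+\frac{4\pi^2}3+3F_t .
\end{aligned}\tag{24}$$

The values entering this expression are:

| $y$ | $F$ | $R$ | $S$ | $J$ |
|---|---|---|---|---|
| $0$ | 1.692 | $-4.710$ | | |
| $z$ | 3.195 | $-1.770$ | $-0.265$ | |
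| $h$ | | $-1.374$ | $-0.577$ | 0.666 |

The bosonic terms sum to $-5.85$ and the fermionic terms to $14.45$.

Now replace the bare coupling by $a(1-\beta_0a/\epsilon)$ and subtract the poles of $\ln(1+r)$. The finite part at $Q=M_W$ is $a^2K_s$, which is Eq. (5). The simple pole equals $-\gamma_1/4\epsilon$, which gives Eq. (7).

### A.7 Matching at the scale $m$

We use Eqs. (14) and (54) of [12]. For a simple gauge group with $n_l$ light Dirac flavours, the non-abelian magnetic coefficient at $Q=m$ exceeds the abelian one by

$$2C_Aa+a^2C_A\,(k_FC_F+k_AC_A+k_lT_Fn_l+k_QT_F).$$

Here $k_F$ is given in Eq. (4), and

$$k_A=\frac43I_0-\frac{17\pi^2}9+\frac{805}{27},\qquad k_l=-\frac{4\pi^2}9-\frac{299}{27},\qquad k_Q=\frac{10\pi^2}9-\frac{298}{27}.$$

The abelian coefficient is $1+2C_Fa$ at one loop.

For a product group, two colour structures reduce to $C_FC_A$. In one, the commutator is between the two exchanged bosons. This structure is common to $c_1$ and $c_2$ and cancels in their difference. In the other, the commutator involves the external field, and the remaining boson can belong to either factor. Thus $aC_F$ is replaced by $aC_F+a'Y^2$. Mixed $WWB$ triangles vanish by Furry's theorem and anomaly cancellation. We set $C_A=2$, $C_F=3/4$, $T_F=1/2$ and $T_Fn_l=3$.

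The Higgs doublet loop is not contained in [12], so we calculate it. The neutral higgsino self-energy is $\frac12g^2\int\gamma_\mu S_+(p+k)\gamma_\nu G_{\nu\mu}(k)$, where $S_+$ is the chargino propagator. On shell, $G_3$ and $G_L$ drop out by the Ward identity. The term linear in $f$ gives

$$\kappa=-am^2\int_k\Big\{G_1D^2\big[d-4+(6-d)\xi\big]+2G_2D(1-\xi)\Big\},\tag{25}$$

with $D=1/((p+k)^2+m^2)$ and $\xi=p\cdot(p+k)/p^2$. For $m=1$, $G_1=g_1(k^2)^{-1-\lambda}$ and $G_2=g_2(k^2)^{-2-\lambda}$, this becomes

$$-2\kappa=4a\,\frac{\Gamma(1+\lambda+\epsilon)\,\Gamma(-2\lambda-2\epsilon)}{\Gamma(1+\epsilon)\,\Gamma(2-\lambda-2\epsilon)}\Big\{g_2+g_1\big[1+\lambda+2\epsilon(\lambda+\epsilon)\big]\Big\}.\tag{26}$$

The free propagator gives $a(2/\epsilon+4+4\epsilon)$.

A massless doublet has $\Sigma=-2B_{00}$ and $\Omega=B_2$. This corresponds to

$$\lambda=\epsilon,\qquad g_1=-\frac{a\,\Gamma(1-\epsilon)^2}{2\epsilon(3-2\epsilon)\Gamma(2-2\epsilon)},\qquad g_2=-(2+\epsilon)g_1 .$$

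Adding the coupling counterterm, which is $a/6\epsilon$ times the one-loop term, we obtain

$$a^2\Big[\frac1{6\epsilon^2}-\frac5{18\epsilon}+k_H\Big],\qquad k_H=-\frac{133}{54}-\frac{\pi^2}9 .\tag{27}$$

Then $K_h=\frac32k_F+4k_A+6k_l+k_Q+k_H$. This completes Eqs. (4) and (6).

### A.8 Checks

1. With the free massive propagator, Eq. (25) reproduces Eq. (2). The one-loop terms of Eqs. (9) and (26) reproduce its limit $a(\mathcal L-2)$.

2. The published two-loop anomalous dimension is $\gamma_1=\frac49C_A(17C_A-13T_Fn_l)$ [11]. It requires simple poles $-68/9$ from the gauge sector and $13/18$ from each fermion doublet. These are the poles in Eqs. (23) and (16). The first receives contributions from all four classes. The double poles reproduce $\beta_0$.

3. The Higgs doublet poles at the two scales, $2\times5/36$ in Eq. (13) and $-5/18$ in Eq. (27), cancel.

4. Inserting Eq. (15) with $t=0$ in Eq. (26) and renormalizing the coupling gives $-299/54-2\pi^2/9=k_l/2$, in agreement with [12].

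5. A soft photon must decouple from the neutral virtual pair. Giving the photon a small squared mass $y$, the combination $F-R$ should then contain no $y\ln y$ term. The coefficient of $y\ln y$ is $4/3$ in both $F$ and $R$.

6. A constant $Z$ potential cannot affect the moment. Accordingly, the terms linear in $\sqrt z$ as $z\to0$, at fixed $s_W$, cancel between class II and Eq. (22).

7. At small $h$, the function $S-R-4J$ contains $-2h\ln h$. Removing the mass counterterm, with its seagull term, adds $\frac32h\ln h$. The remaining $-\frac12h\ln h$ is what follows from replacing $M_W$ by $M_W(1+H/v)$ in the one-loop result and averaging over the soft Higgs field $H$.
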